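\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[letterpaper,margin=1in]{geometry}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\End}{\mathsf{End}}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\di}{\mathsf{di}}
\newcommand{\br}{\mathsf{br}}
\newcommand{\ot}{\otimes}
\newcommand{\e}{\mathsf{e}}
\newcommand{\f}{\mathsf{f}}
\newcommand{\vv}{\mathsf{v}}
\newcommand{\Z}{\mathsf{Z}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\VV}{\mathsf{V}}
\newcommand{\SU}{\mathsf{SU}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Cy}{\mathbf{C}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\OO}{\mathbf{O}}
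\newcommand{\II}{\mathbf{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\old}{\mathrm{old}}
\newcommand{\new}{\mathrm{new}}

\begin{document}

\title{A Short Proof of the Generation Theorem\\ for McKay Centralizer Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\G$ be a subgroup of $\SU_2$, and let $\Z_k(\G)$ be the algebra of $\G$-endomorphisms of the $k$th tensor power of $\VV=\CC^2$. Barnes, Benkart, and Halverson proved that the Dynkin diagram of $\G$ determines how $\Z_{k+1}(\G)$ is generated over $\Z_k(\G)$. We derive their theorem from Schur's lemma and one identity for $2\times2$ matrices. The proof uses no conditional expectations, no Jones-Wenzl idempotents, and no results on the Jones basic construction. It also shows exactly which sets of projections suffice as the additional generators.
\end{abstract}

\textbf{MSC Numbers (2020)}: 05E10 (primary), 14E16, 20C15 (secondary)

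\section*{Introduction}

The correspondence found by McKay \cite{McKay} attaches an affine Dynkin diagram to each finite subgroup $\G$ of $\SU_2$. The nodes are the irreducible $\G$-modules, and the edges record the result of tensoring with $\VV=\CC^2$. The cyclic group $\Cy_n$ gives $\hat{\mathsf A}_{n-1}$, the binary dihedral group $\DD_n$ gives $\hat{\mathsf D}_{n+2}$, and the binary tetrahedral, octahedral, and icosahedral groups $\TT,\OO,\II$ give $\hat{\mathsf E}_6,\hat{\mathsf E}_7,\hat{\mathsf E}_8$.

Barnes, Benkart, and Halverson \cite{BBH} showed that the same diagram governs the algebras $\Z_k=\End_\G(\VV^{\ot k})$. By their main structure theorem \cite[Thm.~1.46]{BBH}, one passes from $\Z_k$ to $\Z_{k+1}$ by adjoining a Temperley-Lieb element $\e_k$, together with projections where the diagram branches and matrix units where it closes into a cycle. We prove all seven parts of that theorem, for all the finite and infinite groups it covers, as Theorem \ref{thm:main}. Remark \ref{rem:statement} records three slips in its printed statement. The bases and dimension formulas in the later sections of \cite{BBH} are separate results and are not treated here; see \cite{BM} for character formulas for the dimensions.

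The proof in \cite{BBH} develops the conditional expectation $\Z_k\to\Z_{k-1}$, quotes a theorem of Wenzl to identify $\Z_k\e_k\Z_k$, invokes the properties of the Jones-Wenzl idempotents, and then constructs further idempotents recursively. We replace all of this by the following two observations.

\begin{itemize}
\item[$\bullet$] A $2\times 2$ matrix acts on the line $\bigwedge^2\VV$ by its trace. It follows that $\Z_k\e_k\Z_k$ is an ideal of $\Z_{k+1}$, and the image of $\e_k$ shows which ideal it is.
\item[$\bullet$] Modulo this ideal, the projection attached to a node is the sum of the projections attached to its neighbors farther from the trivial node. So no idempotent has to be constructed.
\end{itemize}

Both steps have antecedents. Lemma \ref{lem:pull} is an instance of the pull-down lemma of Pimsner and Popa \cite[Lem.~1.2]{PP}, and it is proved by a computation with matrix entries in \cite[Prop.~1.27]{BBH}. Proposition \ref{prop:old} is a special case of Wenzl's result (\cite[Prop.~4.10]{W2}, \cite[Prop.~2.2]{W3}), which belongs to the theory of the basic construction \cite{Jo1,GHJ}. The idea of testing generation modulo the ideal appears in Popa's stability criterion for subfactors \cite[Prop.~4.3, Cor.~4.4]{Po}. The short proof of that criterion by Bigelow and Penneys \cite[Sec.~2.2]{BP} is the argument closest to ours. It concerns the levels at which the graph neither splits nor merges, and it takes the structure of the tower from \cite{GHJ}. Our contribution is a proof that needs none of this theory and treats the branching levels together with the others. None of the results named in this paragraph is assumed below.

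The paper has two sections.
\begin{enumerate}
\item[(1)] Section 1 fixes notation and recalls the shapes of the diagrams. Apart from complete reducibility and Schur's lemma, these shapes are the only input.
\item[(2)] Section 2 proves the two observations and reads off the theorem. It ends by recovering the idempotent recursion of \cite{BBH} as a consequence.
\end{enumerate}

\section{Representation Graphs and Centralizer Algebras}

\subsection{The groups and their graphs}

Let $\vv_{-1},\vv_1$ be the standard basis of $\VV$, and set
\[
g_\zeta=\begin{pmatrix}\zeta^{-1}&0\\0&\zeta\end{pmatrix},\qquad h=\begin{pmatrix}0&i\\ i&0\end{pmatrix},\qquad |\zeta|=1.
\]
Then $\Cy_n=\langle g_\zeta\rangle$ for $\zeta$ of order $n$, and $\DD_n=\langle g_\zeta,h\rangle$ for $\zeta$ of order $2n$. Taking $\zeta$ of infinite order gives $\Cy_\infty$ and $\DD_\infty$. As in \cite{BBH}, the group $\G$ is one of
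\[
\Cy_n\ (n\ge3),\quad \DD_n\ (n\ge2),\quad \TT,\quad \OO,\quad \II,\quad \Cy_\infty,\quad \DD_\infty,\quad \SU_2 .
\]
The letter $n$ is always finite, and we put $\tilde n=n/2$ for even $n$ and $\tilde n=n$ for odd $n$. Since $\G$ acts unitarily, each $\VV^{\ot k}$ is completely reducible.

The \emph{representation graph} of $\G$ has a node $\lambda$ for each irreducible module $\G^\lambda$ occurring in a tensor power of $\VV$, with $0$ standing for the trivial module. Its edges are determined by
\begin{equation}\label{eq:rule}
\G^\lambda\ot\VV\ \cong\bigoplus_{\mu\text{ adjacent to }\lambda}\G^\mu .
\end{equation}
For the finite groups it is the affine Dynkin diagram named in the Introduction, with $0$ as the affine node \cite{McKay,St}. For $\Cy_\infty$, $\DD_\infty$, and $\SU_2$ it is the two-sided infinite path, the diagram $\mathsf D_\infty$, and the one-sided infinite path, respectively (see \cite[Sec.~2]{Jo2}, applied to the closures of these groups).

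Let $\Gamma$ be the representation graph, with one exception. For $\G=\Cy_n$ with $n$ odd, let $\Gamma$ be the $2n$-cycle that covers it twice; each node carries the module of the node below it, and one node above $0$ is again called $0$. Thus $\Gamma$ is a cycle of length $2\tilde n$ when $\G=\Cy_n$, and a tree otherwise. In all cases $\Gamma$ is bipartite, \eqref{eq:rule} holds on $\Gamma$, and distinct nodes on the same side carry nonisomorphic modules.

The \emph{depth} of a node is its distance from $0$ in $\Gamma$. If $\mu$ and $\nu$ are adjacent and $\nu$ is the deeper one, then $\nu$ is a \emph{child} of $\mu$, and $\mu$ is a \emph{parent} of $\nu$. A \emph{branch node} is a node with more than one child. Write $\di(\G)$ for the supremum of the depths and $\br(\G)$ for the least depth of a branch node. Inspection of the diagrams gives the following table.
\begin{equation}\label{eq:table}
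\begin{array}{c|ccccccccc}
\G&\Cy_n&\DD_2&\DD_n\ (n\ge3)&\TT&\OO&\II&\Cy_\infty&\DD_\infty&\SU_2\\ \hline
\di(\G)&\tilde n&2&n&4&6&7&\infty&\infty&\infty\\
\text{depths of branch nodes}&0&1&1,\ n-1&2&3&5&0&1&\text{none}
\end{array}
\end{equation}
There is at most one branch node at each depth. It has two children, except for $\DD_2$, where it has three. All nodes of depth $\br(\G)+1$ are children of the first branch node. For $\DD_n$ with $n\ge3$, the two nodes of depth $n$ are the children of the second one.

\subsection{Old and new summands}

Regard $\Z_k=\End_\G(\VV^{\ot k})$ as a subalgebra of $\Z_{k+1}$ through $a\mapsto a\ot\one$. Define $\e\in\End(\VV\ot\VV)$ by $\e(u\ot w)=u\ot w-w\ot u$. It is self-adjoint and commutes with $\G$. Its image is spanned by
\[
\omega=\vv_{-1}\ot\vv_1-\vv_1\ot\vv_{-1},
\]
and $\G$ fixes $\omega$ because its elements have determinant $1$. For $k\ge1$, let $\e_k=\one^{\ot(k-1)}\ot\e\in\Z_{k+1}$. We also set $\e_0=0$ and $\VV^{\ot(-1)}=0$. Products such as $\Z_k\e_k\Z_k$ denote linear spans.

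For $k\ge0$, call an isotypic component of $\VV^{\ot(k+1)}$ \emph{old} if its irreducible module occurs in $\VV^{\ot(k-1)}$, and \emph{new} otherwise. Collecting the components of each kind gives $\VV^{\ot(k+1)}=\VV_\old^{\ot(k+1)}\oplus\VV_\new^{\ot(k+1)}$, and Schur's lemma gives
\begin{equation}\label{eq:split}
\Z_{k+1}=\End_\G\big(\VV_\old^{\ot(k+1)}\big)\oplus\End_\G\big(\VV_\new^{\ot(k+1)}\big).
\end{equation}

By \eqref{eq:rule} and induction, $\VV^{\ot j}$ has one summand $\G^\nu$ for each walk of $j$ steps from $0$ to a node $\nu$ of $\Gamma$. Such a walk exists precisely when the depth of $\nu$ is one of $j,j-2,j-4,\dots$. Hence
\begin{equation}\label{eq:new}
\VV_\new^{\ot(k+1)}\ \cong\bigoplus_{\nu\text{ of depth }k+1}m_\nu\,\G^\nu ,
\end{equation}
where $m_\nu$ counts the shortest paths from $0$ to $\nu$. We have $m_\nu=1$, except that $m_\nu=2$ when $\Gamma$ is a cycle and $\nu$ is opposite to $0$.

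For a node $\nu$ of depth $j$, let $\f_\nu\in\Z_j$ be the projection of $\VV^{\ot j}$ onto its $\G^\nu$-isotypic component. When $m_\nu=1$, we identify that component with $\G^\nu$.

\section{Generators of the Centralizer Algebras}

\subsection{The ideal generated by $\e_k$}

\begin{lemma}\label{lem:pull}
For $k\ge1$, we have $\Z_{k+1}\e_k=\Z_k\e_k$ and $\e_k\Z_{k+1}=\e_k\Z_k$.
\end{lemma}

\begin{proof}
For $y\in\End(\VV)$ we have $(y\ot\one+\one\ot y)\,\omega=\tr(y)\,\omega$. Put $\bar y=\tr(y)\one-y$. Since $\omega$ spans the image of $\e$, it follows that
\begin{equation}\label{eq:key}
(x\ot y)\,\e=(x\bar y\ot\one)\,\e\qquad\text{for all }x,y\in\End(\VV).
\end{equation}
Define a linear map $\rho:\End(\VV^{\ot(k+1)})\to\End(\VV^{\ot k})$ by $\rho(a\ot x\ot y)=a\ot x\bar y$ for $a\in\End(\VV^{\ot(k-1)})$. Then $z\e_k=\rho(z)\e_k$ for all $z$, by \eqref{eq:key}. Conjugation preserves products and traces, so $\rho$ commutes with conjugation by $\G$ and therefore maps $\Z_{k+1}$ into $\Z_k$. This proves the first equality. The second follows by taking adjoints, as $\G$ acts unitarily.
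\end{proof}

\begin{prop}\label{prop:old}
For $k\ge0$, we have $\Z_k\e_k\Z_k=\End_\G\big(\VV_\old^{\ot(k+1)}\big)$.
\end{prop}

\begin{proof}
Both sides vanish if $k=0$. For $k\ge1$, Lemma \ref{lem:pull} shows that $\Z_k\e_k\Z_k=\Z_{k+1}\e_k\Z_{k+1}$, the ideal generated by $\e_k$. Now $\Z_{k+1}$ is the direct sum of the full matrix algebras $\End_\G(U)$, where $U$ runs over the isotypic components of $\VV^{\ot(k+1)}$. These algebras are simple, so the ideal is the sum of those for which $\e_kU\ne0$. The image of $\e_k$ is $\VV^{\ot(k-1)}\ot\omega\cong\VV^{\ot(k-1)}$. Hence $\e_kU\neq0$ exactly when $U$ is old.
\end{proof}

\subsection{Projections and branch nodes}

\begin{prop}\label{prop:children}
Let $0\le k<\di(\G)$, with $k\ne\tilde n-1$ if $\G=\Cy_n$.
\begin{itemize}
\item[{\rm (i)}] The orthogonal idempotents $\f_\nu$, for $\nu$ of depth $k+1$, form a basis of $\End_\G\big(\VV_\new^{\ot(k+1)}\big)$.
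\item[{\rm (ii)}] Let $S$ be a set of nodes of depth $k+1$. Then $\Z_k$, $\e_k$, and $\{\f_\nu\mid\nu\in S\}$ generate $\Z_{k+1}$ if and only if each node of depth $k$ has at most one child outside $S$.
\end{itemize}
\end{prop}

\begin{proof}
The assumption on $k$ ensures that $m_\nu=1$ for all nodes of depth at most $k+1$. So (i) follows from \eqref{eq:new} and Schur's lemma.

For (ii), let $\mu$ have depth $k$. The idempotent $\f_\mu\ot\one$ has image $\G^\mu\ot\VV$. By \eqref{eq:rule}, it acts on a new component $\G^\nu$ as $1$ if $\nu$ is a child of $\mu$, and as $0$ otherwise. By Proposition \ref{prop:old}, this means that
\begin{equation}\label{eq:children}
\f_\mu\ \equiv\sum_{\nu\text{ a child of }\mu}\f_\nu\pmod{\Z_k\e_k\Z_k}.
\end{equation}
Thus a subalgebra containing $\Z_k$, $\e_k$, and all but one of the terms on the right also contains the remaining term. If the condition on $S$ holds, the generated subalgebra therefore contains every $\f_\nu$ in (i). It also contains $\Z_k\e_k\Z_k$, so it is $\Z_{k+1}$ by \eqref{eq:split} and Proposition \ref{prop:old}.

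Conversely, suppose $\mu$ has two children $\nu,\nu'$ outside $S$. Each generator acts as a scalar on $\G^\nu\oplus\G^{\nu'}\subseteq\G^\mu\ot\VV$: the elements of $\Z_k$ act as scalars on $\G^\mu$, and the other generators act as zero. Since $\f_\nu$ is not a scalar on this space, it is not in the generated subalgebra.
\end{proof}

\subsection{The generation theorem}

For $\G=\Cy_n$ and $p,q\in\{-1,1\}$, let $\mathsf E_{p,q}\in\End(\VV^{\ot\tilde n})$ send $\vv_q^{\ot\tilde n}$ to $\vv_p^{\ot\tilde n}$ and annihilate the other standard basis tensors.

\begin{thm}[{\cite[Thm.~1.46]{BBH}}]\label{thm:main}
We have $\Z_0=\CC$, and $\Z_1=\CC\one$ unless $\G$ is cyclic. The later algebras in the tower are described as follows.
\begin{enumerate}
\item[{\rm (a)}] Let $1\le k<\di(\G)$, with $k\ne\tilde n-1$ if $\G=\Cy_n$. Then
\[
\Z_{k+1}=\Z_k\e_k\Z_k\oplus\End_\G\big(\VV_\new^{\ot(k+1)}\big).
\]
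The second summand is commutative, and its dimension is the number of nodes of depth $k+1$.
\item[{\rm (b)}] For $k\ge\di(\G)$, we have $\Z_{k+1}=\Z_k\e_k\Z_k$.
\item[{\rm (c)}] Let $k$ be as in {\rm (a)}, with $k\ne\br(\G)$, and with $k\ne n-1$ if $\G=\DD_n$. Then $\Z_{k+1}=\langle\Z_k,\e_k\rangle$.
\item[{\rm (d)}] For $\G\ne\DD_2$ and $k=\br(\G)$, we have $\Z_{k+1}=\langle\Z_k,\e_k,\f_\nu\rangle$ for either of the two nodes $\nu$ of depth $k+1$.
\item[{\rm (e)}] For $\G=\Cy_n$, we have $\Z_{\tilde n}=\langle\Z_{\tilde n-1},\e_{\tilde n-1},\mathsf E_{p,q}\ (p,q=\pm1)\rangle$.
\item[{\rm (f)}] For $\G=\DD_n$ with $n\ge3$, we have $\Z_n=\langle\Z_{n-1},\e_{n-1},\f_\nu\rangle$ for either of the two nodes $\nu$ of depth $n$.
\item[{\rm (g)}] For $\G=\DD_2$, we have $\Z_2=\langle\Z_1,\e_1,\f_\nu,\f_{\nu'}\rangle$ for any two of the three nodes $\nu\ne\nu'$ of depth $2$.
\end{enumerate}
\end{thm}

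\begin{proof}
If $\G$ is not cyclic, then $0$ has a single neighbor, so $\VV$ is irreducible and $\Z_1=\CC\one$. By \eqref{eq:split} and Proposition \ref{prop:old}, the direct sum decomposition in (a) holds for every $k\ge0$.

(a), (b) In (a), the second summand is described by Proposition \ref{prop:children}\,(i). In (b) it is zero, because no node has depth $k+1$.

(c), (d), (f), (g) Apply Proposition \ref{prop:children}\,(ii) and table \eqref{eq:table}. In (c) there is no branch node at depth $k$, so we take $S=\emptyset$. In the other three parts, $S$ consists of all but one of the children of the branch node.

(e) The only node of depth $\tilde n$ is the one opposite to $0$. By \eqref{eq:new}, the space $\VV_\new^{\ot\tilde n}$ is two-dimensional, and it is the $\zeta^{\tilde n}$-eigenspace of $g_\zeta$. Since $\zeta^{-\tilde n}=\zeta^{\tilde n}$, it is spanned by $\vv_{-1}^{\ot\tilde n}$ and $\vv_1^{\ot\tilde n}$. The other standard basis tensors are eigenvectors for other eigenvalues, so they span $\VV_\old^{\ot\tilde n}$. Hence the four $\mathsf E_{p,q}$ form a basis of the second summand.
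\end{proof}

\begin{remark}\label{rem:statement}
Besides reading $\e_0$ as $0$ in (d), we have adjusted the statement printed in \cite{BBH} in three places where it cannot hold literally.
\begin{enumerate}
\item[(i)] The equality $\Z_1=\CC\one$ fails for cyclic groups, where $\VV$ is reducible. This exception is made in \cite[Examples~1.47]{BBH}.
\item[(ii)] In (a), the exponent and the distance are printed as $k$, whereas the proof there uses $k+1$. For $\Cy_n$ with $n$ odd, distance must also be measured in the double cover. For instance, $\Cy_3$ has two new components in $\VV^{\ot2}$, while a triangle has no nodes at distance $2$.
\item[(iii)] Part (c) must leave out $\G=\Cy_n$, $k=\tilde n-1$, which is the case handled in (e). For $\Cy_4$, the algebra $\langle\Z_1,\e_1\rangle$ commutes with every diagonal element of $\SU_2$, but $\mathsf E_{1,-1}\in\Z_2$ does not.
\end{enumerate}
\end{remark}

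\subsection{The recursion for the projections}

The proof of the theorem is complete, and this subsection is not needed for it. We include it to show that the explicit formulas of \cite[Prop.~1.43]{BBH}, which extend the Jones-Wenzl recursion \cite{W1}, are not lost. Write $d^\lambda=\dim\G^\lambda$.

\begin{cor}\label{cor:rec}
Let $\mu$ be a node of depth $k\ge1$, with $k\le\tilde n-2$ if $\G=\Cy_n$, and let $\lambda$ be its parent. Then
\[
\f_\mu-\frac{d^\lambda}{d^\mu}\,\f_\mu\e_k\f_\mu=\sum_{\nu\text{ a child of }\mu}\f_\nu .
\]
\end{cor}

\begin{proof}
The operator $\f_\mu\e_k\f_\mu$ vanishes on the kernel of $\f_\mu\ot\one$ and preserves its image $\G^\mu\ot\VV\cong\G^\lambda\oplus\bigoplus_\nu\G^\nu$. It annihilates the new summands $\G^\nu$ by Proposition \ref{prop:old}, and it acts on $\G^\lambda$ as a scalar $c$. Write $\e_k=\one-\sigma$, where $\sigma$ exchanges the last two tensor factors. Since $\tr((a\ot\one)\sigma)=\tr(a)$ for $a\in\End(\VV^{\ot k})$, we obtain
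\[
c\,d^\lambda=\tr\big((\f_\mu\ot\one)\e_k\big)=2d^\mu-d^\mu=d^\mu .
\]
So the left side of the asserted identity is the projection onto $\bigoplus_\nu\G^\nu$.
\end{proof}

\begin{example}
For $\G=\OO$, the branch node has depth $3$ and dimension $4$. Its children $4^+$ and $4^-$ have dimensions $3$ and $2$. Theorem \ref{thm:main} gives $\Z_k=\langle\e_1,\dots,\e_{k-1},\f_{4^+}\rangle$ for all $k\ge4$, and Proposition \ref{prop:children} shows that the projection cannot be dropped when $k=4$. The node $4^+$ has one child $5$, and $4^-$ has none. Corollary \ref{cor:rec} therefore yields
\[
\f_5=\f_{4^+}-\tfrac43\,\f_{4^+}\e_4\f_{4^+},\qquad \f_{4^-}=2\,\f_{4^-}\e_4\f_{4^-}.
\]
\end{example}

\end{document}
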